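\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmBing}{Theorem~\ref{thm:bing}}
\newtheorem*{thmMain}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}_0}
\newcommand{\G}{\Gamma}
\newcommand{\Bl}{\mathcal{B}\ell}
\newcommand{\wt}{\widetilde}

\title[Doubling operators without higher-order Blanchfield forms]
{Generalized Doubling Operators without Higher-Order Blanchfield Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Cochran, Harvey and Leidy on
link concordance. The first says that a knot with a slice iterated Bing double
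has a vanishing first-order signature. The second says that iterated generalized
doubling produces $(n)$-solvable links with no $(n+1)$-solvable multiple. The
only linking form we use is the classical Blanchfield form of a knot. In the
second theorem the argument also improves $n+1$ to $n.5$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An ordered, oriented link in $S^3$ is \textbf{slice} if it is the boundary of a
collection of disjoint locally flat disks in $B^4$. Cochran, Orr and Teichner
\cite{COT} approximated this condition by a sequence of weaker ones, which define
a filtration
\[
\cdots\subseteq\F_{n+1}\subseteq\F_{n.5}\subseteq\F_n\subseteq\cdots\subseteq\F_0
\]
of the set of concordance classes. The members of $\F_h$ are the
\textbf{$(h)$-solvable} links. The wider class of \textbf{rationally
$(h)$-solvable} links contains every link that is slice in a rational homology
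ball. The definitions are recalled in Section~\ref{sec:filtration}.

Bing doubles are a standard test for slicing obstructions. Write $BD^n(K)$ for
the link obtained from a knot $K$ by Bing doubling every component $n$ times.
Harvey \cite{Ha}, and independently Teichner, proved that if $BD^n(K)$ is slice
then $\rho_0(K)=0$, where $\boldsymbol{\rho_0(K)}$ is the average of the
Levine--Tristram signature function over the circle. After work of Cimasoni
\cite{Ci} and Cha--Livingston--Ruberman \cite{CLR} on the case $n=1$, Cha and Kim
\cite{CK} proved that $K$ must be algebraically slice. The following theorem of
Cochran, Harvey and Leidy \cite[Theorem 4.7]{CHL} gives an obstruction that is
effective for algebraically slice knots. The first-order signatures in it are
metabelian $\rho$-invariants, defined in Section~\ref{sec:bing}.

\begin{thmBing}
Let $K$ be a knot and $n\ge1$. If $BD^n(K)$ is slice in a rational homology ball,
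or merely rationally $(n+1.5)$-solvable, then some first-order signature of $K$
vanishes.
\end{thmBing}

Their second theorem concerns a more general construction. Let $R$ be a link and
let $\eta=\{\eta_i\}$ be a trivial link disjoint from it. \textbf{Infection} of
$R$ along $\eta$ by $K$ replaces a tubular neighborhood of each $\eta_i$ by a copy
of the exterior $X_K$ of $K$. The meridian of $K$ is glued to the longitude of
$\eta_i$, and the longitude of $K$ to the reversed meridian of $\eta_i$. The
ambient manifold is again $S^3$, and $R$ becomes a link $R_\eta(K)$.

When $R$ is a slice knot and each $\eta_i$ has linking number zero with $R$, the
map $K\mapsto R_\eta(K)$ is a \textbf{generalized doubling operator}. We call it
\textbf{nondegenerate} if the submodule of the Alexander module of $R$ generated
by the $\eta_i$ contains elements $x,y$ with Blanchfield pairing $\Bl(x,y)\ne0$.
Below, $M_T$ is the zero-framed surgery on a link $T$, and the subscript $H$
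denotes Harvey's torsion-free derived series.

\begin{thmMain}
Let $0\le k\le n$. Let $T$ be a slice link and $\alpha$ an unknotted circle in
$S^3-T$ that lies in $\pi_1(S^3-T)^{(k)}$ but not in $\pi_1(M_T)^{(k+1)}_H$. Let
$R_1,\dots,R_{n-k}$ be nondegenerate generalized doubling operators, and put
\[
L(K)=T_\alpha\circ R_{n-k}\circ\dots\circ R_1(K).
\]
There is a constant $C$ such that, for every knot $K$ of Arf invariant zero:
\begin{enumerate}
\item $L(K)\in\F_n$;
\item if $|\rho_0(K)|>C$, no nonzero multiple of $L(K)$ is rationally
$(n.5)$-solvable. In particular none lies in $\F_{n+1}$, and $L(K)$ has infinite
order in concordance.
\end{enumerate}
\end{thmMain}

Multiples and order may be taken in the string link concordance group, using any
string link with closure $L(K)$. With $\F_{n+1}$ in (2), this is
\cite[Theorem 5.16]{CHL}. The bound $n.5$ was obtained for knots in \cite{CHL2}.
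For $L(K)$ itself, with $T$ trivial and the operators built from the knot
$9_{46}$, it is sketched in \cite[Remark 5.4]{CHL}.

We keep the strategy of \cite{CHL}: show that certain infection curves survive in
solvable quotients of the group of a $4$-manifold, and then compute a
$\rho$-invariant. That paper, and later treatments of iterated infection such as
\cite{CHL2,Cha1}, prove survival with noncommutative Blanchfield forms. The
covering links of \cite{CK} give another approach to Bing doubles, but it is
special to them and leads to $\rho$-invariants of $2K\#2K^r$ rather than of $K$.
Our proof is simpler in three places.

First, no higher-order linking form appears. The earlier argument constructs one
on the $3$-manifold and a relative one on the $4$-manifold, compares the two, and
computes the first under infection (see \cite{Le,FLNP}). In
Theorem~\ref{thm:isotropic} we instead evaluate one cocycle on one cycle. The
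induction on the number of operators then takes place in a single $4$-manifold,
without the re-descriptions of $L(K)$ in \cite{CHL} or the towers of bordisms in
\cite{CHL2}.

Second, we do not call on the Dwyer-type theorem of Cochran and Harvey \cite{CH}.
The case that is needed comes from the same dimension count,
Lemma~\ref{lem:basis}, that supplies the cocycle.

Third, for a $p$-fold multiple we show that \emph{every} summand contributes a
positive multiple of $\rho_0(K)$, where \cite{CHL} shows this for one summand.
Errors of size proportional to $p$ are then harmless. So crude bounds replace the
exact signature calculations, and there is no rank condition to verify.

Besides classical facts about satellites, we quote Strebel's lemma, the basic
properties of $\rho$-invariants listed in Section~\ref{sec:signatures}, and the
$(0)$-solvability of knots of Arf invariant zero. No result of \cite{CHL} is used.

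\section{Higher-Order Signatures and How to Estimate Them}\label{sec:signatures}

Manifolds are topological and oriented. They are compact unless they are covering
spaces. We suppress base points when only membership in a normal subgroup matters.

A group $\G$ is \textbf{PTFA} if it has a finite normal series with torsion-free
abelian quotients. Then $\Q\G$ is an Ore domain \cite[Section 2]{COT}. Its skew
field of fractions $\K\G$ is flat over it, and tensoring a module with $\K\G$
kills exactly the torsion elements. Strebel's lemma \cite[p.~305]{St} implies that
a square matrix over $\Q\G$ is invertible over $\K\G$ if its augmentation is
invertible over $\Q$. We use it in the following standard form (compare
\cite[Section 2]{CH}).

\begin{lem}\label{lem:rank}
Let $W$ be a connected $4$-manifold with boundary $M$, let $\pi_1(W)\to\G$ be a
homomorphism to a PTFA group, and let $S$ be a finite, possibly empty, subset of
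$H_2(W,M;\Q\G)$. Then
\[
\dim_{\K\G}H_2(W,M;\K\G)/\langle S\rangle\ \le\
\dim_\Q H_2(W,M;\Q)/\langle S\rangle .
\]
\end{lem}

\begin{proof}
The pair $(W,M)$ has the homotopy type of a finite CW pair. Take its cellular
complex $C_*$ over $\Q\G$ and add free generators to $C_3$ whose boundaries
represent the elements of $S$. Each side of the inequality is
$\operatorname{rank}C_2-\operatorname{rank}\partial_2-\operatorname{rank}\partial_3$,
computed over the relevant field. By Strebel's lemma, applied to square
submatrices, the rank of a matrix over $\K\G$ is at least the rank of its
augmentation.
\end{proof}

Cheeger and Gromov \cite{ChG} attach a real number $\rho(M,\phi)$ to a closed
$3$-manifold $M$ and a homomorphism $\phi\colon\pi_1(M)\to\G$. It changes sign
with the orientation of $M$. We need the following facts for PTFA groups $\G$; see
\cite[Section 5]{COT}, \cite[Proposition 5.1]{COT2} and \cite[Section 2]{CT}.

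\begin{enumerate}
\item[(R1)] A hermitian form on a finite-dimensional $\K\G$-vector space has a
real signature $\sigma^{(2)}$. It is additive under orthogonal sum, vanishes on
zero forms and hyperbolic forms, and is at most the dimension in absolute value.
\item[(R2)] For a connected $4$-manifold $W$ and $\phi\colon\pi_1(W)\to\G$, the
$\rho$-invariants of the boundary components sum to $\sigma^{(2)}(W)-\sigma(W)$.
These are the signatures of the intersection forms on $H_2(W;\K\G)$ and
$H_2(W;\Q)$.
\item[(R3)] $\rho(M,\phi)$ depends only on $M$ and $\ker\phi$. It is zero if
$\phi$ is trivial. It equals $\rho_0(K)$ if $M=M_K$ for a knot $K$ and $\phi$ is
the abelianization.
\item[(R4)] There is a constant $C_M$ with $|\rho(M,\phi)|\le C_M$ for all $\phi$
\cite{ChG}.
\end{enumerate}

As in \cite{CHL}, the theorem on Bing doubles does not use (R4). Our obstruction
to solvability is the next estimate, proved in Section~\ref{sec:filtration}.

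\begin{prop}\label{prop:estimate}
Let $W$ be a rational $(n.5)$-solution for $M$, and let
$\phi\colon\pi_1(W)\to\G$ be a nontrivial homomorphism to a PTFA group with
$\G^{(n+1)}=1$. Then
\[
|\rho(M,\phi)|\le b_1(M)-1-\dim H_1(M;\K\G).
\]
\end{prop}

Suppose now that a closed connected $3$-manifold $M$ contains disjoint copies
$X_1,\dots,X_N$ of $X_K$. Let $M^\circ$ be the result of replacing each $X_i$ by a
solid torus $D_i$ in which the longitude of $K$ bounds a disk. This undoes
infection: if $M=M_{R_\eta(K)}$, then $M^\circ=M_R$. The additivity formula below
and its proof are well known \cite[Proposition 3.2]{COT2},
\cite[Lemma 2.3]{CHL2}.

\begin{lem}\label{lem:add}
Let $\phi\colon\pi_1(M)\to\G$, with $\G$ PTFA, kill the longitude of each $X_i$.
Then $\phi$ induces homomorphisms $\phi^\circ$ on $\pi_1(M^\circ)$ and $\phi_i$ on
$\pi_1(M_K)$, the latter extending $\phi|X_i$, and
\begin{gather*}
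\rho(M,\phi)=\rho(M^\circ,\phi^\circ)+\sum_i\rho(M_K,\phi_i),\\
\dim H_1(M;\K\G)\ge\dim H_1(M^\circ;\K\G).
\end{gather*}
\end{lem}

\begin{proof}
Form $E$ from $M^\circ\times[0,1]$ and $N$ copies of $M_K\times[0,1]$ by
identifying $D_i\times1$ with the surgery solid torus in the $i$th copy of
$M_K\times1$. The boundary of $E$ consists of $M$, $-M^\circ$ and $N$ copies of
$-M_K$. Up to homotopy, $E$ is obtained from $M$ by attaching $2$-cells along the
longitudes and then $3$-cells. So $\phi$ extends over $E$, and
$H_1(M;\K\G)\to H_1(E;\K\G)$ is onto.

The core of $D_i$ is a meridian $\mu$ of $K$, so $H_1(D_i)\to H_1(M_K)$ is
injective with $\Q$ coefficients. The same holds with $\K\G$ coefficients. Indeed,
if $\phi(\mu)\ne1$ the domain is zero, and otherwise the coefficients are
untwisted on $M_K$, since $\mu$ normally generates its group. With either
coefficients, the Mayer--Vietoris sequence now shows that $H_1(M^\circ)$ injects
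into $H_1(E)$ and that $H_2(E)$ comes from $\partial E$. The first fact gives the
inequality. The second gives $\sigma^{(2)}(E)=\sigma(E)=0$, and (R2) gives the
formula.
\end{proof}

\section{The classical Blanchfield form and the depth of curves}\label{sec:depth}

We use two enlargements of the derived series $G^{(j)}$ of a group $G$, both
starting from $G$ (see \cite[Section 2]{Ha}). Writing $H_1$ for abelianization,
the \textbf{rational} and \textbf{torsion-free derived series} are given by
\begin{align*}
G_r^{(j+1)}&=\ker\bigl(G_r^{(j)}\to\Q\otimes H_1(G_r^{(j)})\bigr),\\
G_H^{(j+1)}&=\ker\bigl(G_H^{(j)}\to
\K\Lambda\otimes_{\Z\Lambda}H_1(G_H^{(j)})\bigr),
\qquad\Lambda=G/G_H^{(j)}.
\end{align*}
If $G=\pi_1(Y)$, the last target is $H_1(Y;\K\Lambda)$. Both series have
torsion-free abelian successive quotients. Hence $G/G_r^{(j)}$ and $G/G_H^{(j)}$
are PTFA, and $G^{(j)}\subset G_r^{(j)}\subset G_H^{(j)}$. Every homomorphism
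respects the derived and rational derived series.

In this section $W$ is a connected $4$-manifold with connected boundary $M$, and
$\pi=\pi_1(W)$. A loop has \textbf{depth $d$ in $W$} if it lies in $\pi_r^{(d)}$
but not in $\pi_r^{(d+1)}$. All we use about a rational $(n)$-solution is this:
\begin{enumerate}
\item[$(*)$] there are $b=b_2(W)$ classes
$e_1,\dots,e_b\in H_2(W;\Q[\pi/\pi^{(n)}])$ whose intersection matrix is
invertible over $\Q[\pi/\pi^{(n)}]$.
\end{enumerate}
For the exterior of slice disks in a rational homology ball, $b=0$.

Part (2) of the next lemma, and the correction made in its proof, adapt
\cite[Lemma 4.5]{COT}.

\begin{lem}\label{lem:basis}
Let $W$ be a rational $(n)$-solution for $M$. Let $\Lambda$ be a PTFA quotient of
$\pi$ with $\Lambda^{(n)}=1$, and let $(\wt W,\wt M)$ be the associated cover.
\begin{enumerate}
\item The map $H_1(M;\K\Lambda)\to H_1(W;\K\Lambda)$ is injective.
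\item If $y\in H_1(\wt M;\Q)$ dies in $H_1(\wt W;\Q)$, then $y=\partial v$ for a
class $v\in H_2(\wt W,\wt M;\Q)$ whose intersection number with every class in
$H_2(\wt W;\Q)$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
Push the $e_i$ forward to $H_2(W;\Q\Lambda)=H_2(\wt W;\Q)$. Their intersection
matrix remains invertible, so they are linearly independent in
$H_2(W,M;\K\Lambda)$. By Lemma~\ref{lem:rank} that space has dimension at most
$\dim H_2(W,M;\Q)=b$. So the $e_i$ are a basis of it. In particular
$H_2(W;\K\Lambda)\to H_2(W,M;\K\Lambda)$ is onto, which proves (1).

For (2), take any $v$ with $\partial v=y$. As the matrix is invertible over
$\Q\Lambda$, we may subtract a $\Q\Lambda$-combination of the $e_i$ from $v$ so
that its equivariant intersection with every $e_i$ is zero. This does not change
$\partial v$. Expanding $v$ in the basis $e_i$, and using invertibility again,
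shows that now $v=0$ in $H_2(W,M;\K\Lambda)$. Since $\Q\Lambda\subset\K\Lambda$,
the equivariant intersection of $v$ with any class of $H_2(W;\Q\Lambda)$ vanishes.
Its coefficient at $1\in\Lambda$ is the intersection number in $\wt W$.
\end{proof}

Part (1) finds the depth of the outermost infection curve. The first paragraph of
the following proof recovers \cite[Proposition 4.11]{CH} by the induction used in
that paper.

\begin{prop}\label{prop:start}
Let $L=T_\alpha(J)$, where $\alpha$ lies in $\pi_1(M_T)^{(k)}$ but not in
$\pi_1(M_T)_H^{(k+1)}$. Then the meridian $\mu$ of $X_J\subset M_L$ lies in
$\pi_1(M_L)^{(k)}$, and it has depth $k$ in every rational $(k)$-solution $W$ for
$M_L$.
\end{prop}

\begin{proof}
Let $A=\pi_1(M_L)$. We claim that $A_H^{(j)}$ is the preimage of $\pi_H^{(j)}$ for
$j\le k+1$. This is clear for $j=0$. If it holds for some $j\le k$, then
$\Lambda'=A/A_H^{(j)}$ is a subgroup of $\Lambda=\pi/\pi_H^{(j)}$. Both maps
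\[
H_1(M_L;\K\Lambda')\to H_1(M_L;\K\Lambda)\to H_1(W;\K\Lambda)
\]
are injective, the first as an extension of scalars between skew fields and the
second by Lemma~\ref{lem:basis}(1). An element of $A_H^{(j)}$ lies in
$A_H^{(j+1)}$ exactly when it vanishes on the left, and maps into $\pi_H^{(j+1)}$
exactly when it vanishes on the right. This proves the claim.

Let $G=\pi_1(M_T)$. By van Kampen's theorem there is an epimorphism $A\to G$
taking $\mu$ to $\alpha$, whose kernel $Q$ is normally generated by the commutator
subgroup of $\pi_1(X_J)$. If $\mu\in A^{(j)}$, then $Q\subset A^{(j+1)}$, because
$\mu$ normally generates $\pi_1(X_J)$. If moreover $j<k$, then
$\alpha\in G^{(j+1)}$ gives $\mu\in A^{(j+1)}Q=A^{(j+1)}$. By induction,
$\mu\in A^{(k)}$ and $A/A^{(k+1)}\cong G/G^{(k+1)}$.

For $j\le k$ the commutator subgroup of $A_H^{(j)}$ contains $A^{(k+1)}$. So the
first $k+1$ steps of the torsion-free derived series can be computed in
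$A/A^{(k+1)}$, and likewise for $G$. Hence $\mu\notin A_H^{(k+1)}$. By the claim,
$\mu$ does not map into $\pi_H^{(k+1)}$, which contains $\pi_r^{(k+1)}$.
\end{proof}

Part (2) of Lemma~\ref{lem:basis} lets us pass from a meridian to the curves
inside its knot exterior. We first recall the Blanchfield form of a knot $J$. Let
$\wt X$ be the infinite cyclic cover of $X_J$, with deck transformation $t$. The
rational Alexander module is $\A(J)=H_1(\wt X;\Q)$; let $\Delta$ be the Alexander
polynomial. Given $x,y\in\A(J)$, choose a cycle $\xi$ representing $x$ and a
$2$-chain $c$ in $\wt X$ with $\partial c=\Delta\xi$. Choose a compactly supported
rational $2$-cocycle $f$ on $\wt X$ that is Poincar\'e dual to the image of $y$ in
$H_1(\wt X,\partial\wt X;\Q)$, so that $f$ counts intersections with $y$. Then,
whatever the choices,
\begin{equation}\label{eq:bl}
\Bl(x,y)=\frac1\Delta\sum_{i\in\Z}f(t^{-i}c)\,t^i\ \in\ \Q(t)/\Q[t^{\pm1}].
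\end{equation}
Conventions about signs and conjugation do not matter here. A submodule on which
$\Bl$ vanishes identically is \textbf{isotropic}.

The next theorem takes the place of \cite[Theorem 3.5]{CHL}.

\begin{thm}\label{thm:isotropic}
Let $W$ be a rational $(d+1)$-solution for $M$, and let $X_J\subset M$ be a knot
exterior whose meridian has depth $d$ in $W$. Then there is an isotropic submodule
$P\subset\A(J)$ such that a loop in $X_J$ lies in $\pi_r^{(d+2)}$ if and only if
it is null-homologous in $X_J$ and its class in $\A(J)$ belongs to $P$.
\end{thm}

\begin{proof}
Let $(\wt W,\wt M)$ be the cover with group $\Lambda=\pi/\pi_r^{(d+1)}$. The
meridian normally generates $\pi_1(X_J)$, so this group maps into the torsion-free
abelian subgroup $\pi_r^{(d)}/\pi_r^{(d+1)}$ of $\Lambda$. The meridian has
nontrivial image $t$. Hence the kernel of $\pi_1(X_J)\to\Lambda$ is the commutator
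subgroup, and the infinite cyclic cover $\wt X$ is a component of the preimage of
$X_J$ in $\wt M$. Put
\[
P=\ker\bigl(H_1(\wt X;\Q)\to H_1(\wt W;\Q)\bigr).
\]
By definition, $\pi_r^{(d+2)}$ is the kernel of $\pi_1(\wt W)\to H_1(\wt W;\Q)$.
So it remains only to prove that $P$ is isotropic.

Let $x,y\in P$. Take $v$ with $\partial v=y$ as in Lemma~\ref{lem:basis}(2), and
let $f$ be a compactly supported rational $2$-cocycle on $\wt W$ that is
Poincar\'e dual to $v$. Then $f$ vanishes on every $2$-cycle of $\wt W$. For a
$2$-chain $a$ in $\wt W$ set
\[
F(a)=\sum_{i\in\Z}f(t^{-i}a)\,t^i\ \in\ \Q[t^{\pm1}].
\]
The sum is finite because $f$ has compact support and $t$ has infinite order. The
map $F$ is $\Q[t^{\pm1}]$-linear and vanishes on cycles.

The restriction of $f$ to $\wt M$ is dual, up to sign, to $\partial v=y$. Its
restriction to $\wt X$ may therefore be used in \eqref{eq:bl}, which gives
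$\Bl(x,y)=\pm F(c)/\Delta$ with $c$ and $\xi$ as there. Since $x\in P$, we have
$\xi=\partial u$ for a rational $2$-chain $u$ in $\wt W$. Now $c-\Delta u$ is a
cycle, so $F(c)=\Delta F(u)$. Thus $F(c)/\Delta\in\Q[t^{\pm1}]$, and $\Bl(x,y)=0$.
\end{proof}

\section{First-order $L^{(2)}$-signatures and Bing doubling}\label{sec:bing}

For a submodule $P\subset\A(K)$, let $\phi_P$ be the quotient map of $\pi_1(M_K)$
whose kernel consists of the null-homologous loops with class in $P$. This makes
sense because the longitude is zero in $\A(K)$.

\begin{defn}[{\cite[Definition 4.1]{CHL}}]
A \textbf{first-order signature} of $K$ is a number $\rho(M_K,\phi_P)$ with $P$
isotropic.
\end{defn}

\begin{thm}\label{thm:bing}
Let $K$ be a knot and $n\ge1$. If $BD^n(K)$ is slice in a rational homology ball,
or merely rationally $(n+1.5)$-solvable, then some first-order signature of $K$
vanishes.
\end{thm}

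Doubling one component of a slice link gives a slice link. So the statement about
sliceness also covers iterated doubles formed one component at a time.

\begin{proof}
We use the usual description of $L=BD^n(K)$ as $T_\alpha(K)$, where $T$ is the
trivial link of $m=2^n$ components and $\alpha$ is the balanced $n$-fold
commutator of their meridians (see \cite[Section 5]{Ha}). The group
$G=\pi_1(M_T)$ is free of rank $m$, and $\alpha\in G^{(n)}$. The Magnus expansion
of $\alpha$ has a nonzero term of degree $2^n$. Elements of $G^{(n+1)}$ have no
terms of positive degree below $2^{n+1}$, so $\alpha\notin G^{(n+1)}$. Each
$G^{(j)}/G^{(j+1)}$ embeds in the free $\Z[G/G^{(j)}]$-module of $1$-chains of a
covering graph and so is torsion-free. Thus $G_H^{(j)}=G^{(j)}$ for all $j$.

Let $V$ be a rational $(n+1.5)$-solution for $M_L$. Put $\pi=\pi_1(V)$, and let
$\phi\colon\pi\to\G=\pi/\pi_r^{(n+2)}$ be the projection. By
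Proposition~\ref{prop:start} the meridian of $X_K\subset M_L$ has depth $n$ in
$V$. By Theorem~\ref{thm:isotropic}, $\phi$ kills the longitude of $K$, and the
induced map on $\pi_1(M_K)$ has the same kernel as $\phi_P$ for an isotropic $P$.
Lemma~\ref{lem:add} and (R3) give
\[
\rho(M_L,\phi)=\rho(M_T,\phi^\circ)+\rho(M_K,\phi_P).
\]

The manifold $M_T$ bounds a boundary connected sum of copies of $S^1\times B^3$,
which has the same fundamental group and the homotopy type of a wedge of $m$
circles. So $\rho(M_T,\phi^\circ)=0$ by (R2). The Euler characteristic of the
wedge gives $\dim H_1(M_T;\K\G)\ge m-1$. Hence $\dim H_1(M_L;\K\G)\ge m-1$ by
Lemma~\ref{lem:add}, and $\rho(M_L,\phi)=0$ by Proposition~\ref{prop:estimate}.
Therefore $\rho(M_K,\phi_P)=0$.
\end{proof}

The proof applies unchanged to any trivial link $T$ and any unknotted
$\alpha\in G^{(n)}-G^{(n+1)}$. That is the generality of
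\cite[Theorem 4.10]{CHL}.

\section{Higher-order $L^{(2)}$-signatures and generalized doubling}
\label{sec:main}

Let $L$ have $m$ components and let $p\ge1$. A \textbf{$p$-fold multiple} of $L$
is any link obtained from the split union of $p$ copies of $L$ by $m(p-1)$
oriented band moves that join the $p$ copies of each component into one. If $L$ is
the closure of a string link $S$, the closure of $S^p$ is such a link. Negative
multiples are reversed mirror images of positive ones, so they need no separate
treatment.

\begin{thm}\label{thm:main}
Let $0\le k\le n$. Let $T$ be a slice link and $\alpha$ an unknotted circle in
$S^3-T$ that lies in $\pi_1(S^3-T)^{(k)}$ but not in $\pi_1(M_T)^{(k+1)}_H$. Let
$R_1,\dots,R_{n-k}$ be nondegenerate generalized doubling operators, and put
\[
L(K)=T_\alpha\circ R_{n-k}\circ\dots\circ R_1(K).
\]
There is a constant $C$ such that, for every knot $K$ of Arf invariant zero:
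\begin{enumerate}
\item $L(K)\in\F_n$;
\item if $|\rho_0(K)|>C$, no nonzero multiple of $L(K)$ is rationally
$(n.5)$-solvable. In particular none lies in $\F_{n+1}$, and $L(K)$ has infinite
order in concordance.
\end{enumerate}
\end{thm}

Write $L=L(K)$, $J_0=K$ and $J_j=R_j(J_{j-1})$. Then $M_L$ contains $X_{J_{n-k}}$,
and each $X_{J_j}$ with $j\ge1$ contains one copy of $X_{J_{j-1}}$ for each
infection curve $\eta_{ji}$ of $R_j$. At the bottom of this nesting are disjoint
copies $X_1,\dots,X_N$ of $X_K$, with meridians $\mu_1,\dots,\mu_N$. Replacing
them by solid tori gives $M_L^\circ=M_{L(U)}$, where $U$ is the unknot. The link
$L(U)$ is slice, since infecting a slice link by a slice knot gives a slice link.

The meridians of the copies of $X_{J_{j-1}}$ in $X_{J_j}$ are the push-offs
$\eta_{ji}^+$. We recall a classical fact about them (compare \cite{LM}). The
pattern knot of $R_j$ has a Seifert surface missing the $\eta_{ji}$, and this is
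also a Seifert surface for $J_j$. Infection preserves the linking numbers among
curves near the surface and the $\eta_{ji}^+$. These numbers determine the
Alexander module, the Blanchfield form and the classes of the $\eta_{ji}^+$. So
nondegeneracy of $R_j$ gives:
\begin{enumerate}
\item[$(**)$] the $\eta_{ji}^+$ are null-homologous in $X_{J_j}$, and no isotropic
submodule of $\A(J_j)$ contains all of their classes.
\end{enumerate}

\begin{prop}\label{prop:survive}
All of $\mu_1,\dots,\mu_N$ lie in $\pi_1(M_L)^{(n)}$. In any rational
$(n)$-solution $W$ for $M_L$, at least one of them has depth $n$.
\end{prop}

\begin{proof}
We show by downward induction on $j$ that the meridians of all copies of $X_{J_j}$
lie in $\pi_1(M_L)^{(n-j)}$, and that one of them has depth $n-j$. For $j=n-k$
this is Proposition~\ref{prop:start}. Suppose it holds for some $j\ge1$. The group
of each copy of $X_{J_j}$ then maps into $\pi_1(M_L)^{(n-j)}$, so by $(**)$ the
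curves $\eta_{ji}^+$ in it lie in $\pi_1(M_L)^{(n-j+1)}$. Apply
Theorem~\ref{thm:isotropic} to a copy whose meridian has depth $d=n-j<n$. By
$(**)$, one of its curves $\eta_{ji}^+$ has class outside $P$. That curve has
depth $n-j+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Lemma~\ref{lem:solvable} below, which provides an $(n)$-solution $Z$
for $M_L$. For (2), let $m$ be the number of components of $T$, and put
\[
C=C_{M_{L(U)}}+2m.
\]
This does not depend on $K$. Suppose that $L'$ is a $p$-fold multiple of $L$ and
that $V$ is a rational $(n.5)$-solution for $M_{L'}$. We show that
$|\rho_0(K)|\le C$.

Let $B$ be the standard cobordism between $M_{L'}$ and $p$ copies $M^1,\dots,M^p$
of $M_L$. To build it, thicken the $M^i$ and join them by $p-1$ one-handles. The
new boundary is zero surgery on the split union. For each band, slide one surgery
curve over the other along the band, and cancel the curve slid over by attaching a
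$2$-handle along its zero-framed meridian. All linking numbers vanish, so the
framings stay zero, and we arrive at $M_{L'}$. In homology, each of the $m(p-1)$
two-handles equates the meridians of the two components being joined. So every
boundary component of $B$ includes by an isomorphism on $H_1$, and
$\chi(B)=(m-1)(p-1)$. Put $V'=V\cup B$, oriented so that
$\partial V'=M^1\sqcup\dots\sqcup M^p$.

Fix $i$. As in \cite{COT2,CT}, cap off all boundary components of $V'$ except
$M^i$ with copies of $-Z$, and call the result $W_i$. We check that $W_i$ is a
rational $(n)$-solution for $M^i$. By Mayer--Vietoris,
$H_1(M^i;\Q)\to H_1(W_i;\Q)$ is an isomorphism. So each of $V$, $Z$ and $W_i$
satisfies $\chi=1-m+b_2$, by \eqref{eq:euler}. Adding Euler characteristics gives
\[
b_2(W_i)=b_2(V)+(p-1)\,b_2(Z).
\]
The Lagrangians and duals of $V$ and of the copies of $-Z$ lie in disjoint pieces
of $W_i$, and by this count they together form a Lagrangian with duals for $W_i$.

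By Proposition~\ref{prop:survive}, one of the meridians $\mu_s$ in $M^i$ lies
outside $\pi_1(W_i)_r^{(n+1)}$. Since $V'\subset W_i$, it also lies outside
$\pi_1(V')_r^{(n+1)}$. This holds for each $i$. So the single homomorphism
\[
\phi\colon\pi_1(V')\to\G=\pi_1(V')/\pi_1(V')_r^{(n+1)}
\]
is nontrivial on some $\mu_s$ in \emph{every} $M^i$.

On each $X_s\subset M^i$, the map $\phi$ takes values in the torsion-free abelian
group $\G^{(n)}$. It is therefore either trivial or has the commutator subgroup as
its kernel. By Lemma~\ref{lem:add} and (R3),
\begin{equation}\label{eq:each}
\rho(M^i,\phi)=\rho(M_{L(U)},\phi_i^\circ)+a_i\,\rho_0(K)
\quad\text{for some integer }a_i\ge1.
\end{equation}

On the other hand, $|\rho(M_{L'},\phi)|\le m-1$ by
Proposition~\ref{prop:estimate}, or by (R3) if $\phi$ is trivial on $V$. The
intersection forms of $B$ over $\Q$ and over $\K\G$ factor through
$H_2(B,\bigsqcup M^i)$, so their ranks are at most the number $m(p-1)$ of
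$2$-handles. By (R1) and (R2),
\[
\Bigl|\sum_{i=1}^p\rho(M^i,\phi)\Bigr|\le(m-1)+2m(p-1)\le2mp.
\]
Summing \eqref{eq:each} over $i$ and using (R4), we conclude that
\[
p\,|\rho_0(K)|\le\Bigl(\sum_i a_i\Bigr)|\rho_0(K)|
\le p\,C_{M_{L(U)}}+2mp=pC.\qedhere
\]
\end{proof}

\section{The $(n)$-solvable Filtration and the Signature Estimate}
\label{sec:filtration}

We recall the definitions from \cite[Sections 4, 7 and 8]{COT} and give the two
postponed proofs. Let $W$ be a connected $4$-manifold with connected boundary $M$.
Put $\pi=\pi_1(W)$, and let $\lambda_j$ be the equivariant intersection form on
$H_2(W;\Q[\pi/\pi^{(j)}])$.

\begin{defn}\label{defn:solution}
$W$ is a \textbf{rational $(n)$-solution} for $M$ if $H_1(M;\Q)\to H_1(W;\Q)$ is
an isomorphism, $b_2(W)=2g$, and there are classes $\ell_1,\dots,\ell_g$ (a
\textbf{Lagrangian}) and $d_1,\dots,d_g$ (its \textbf{duals}) in
$H_2(W;\Q[\pi/\pi^{(n)}])$ with
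\[
\lambda_n(\ell_i,\ell_j)=0,\qquad\lambda_n(\ell_i,d_j)=\delta_{ij}.
\]
It is a \textbf{rational $(n.5)$-solution} if, in addition, the $\ell_i$ lift to
classes in $H_2(W;\Q[\pi/\pi^{(n+1)}])$ on whose span $\lambda_{n+1}$
vanishes.\footnote{In \cite[Definition 6.2]{CHL} the indices of the Lagrangian and
its duals are interchanged, evidently by a misprint. We follow \cite{COT}.}
\end{defn}

For an \textbf{$(n)$-solution} or \textbf{$(n.5)$-solution} one uses $\Z$ in place
of $\Q$, and asks also that $W$ be spin and that the self-intersection form vanish
on the Lagrangian. A link $L$ is (rationally) $(h)$-solvable if $M_L$ has a
(rational) $(h)$-solution. Every solution is a rational solution, and a rational
$(h)$-solution is a rational $(h')$-solution for $h'\le h$. The exterior of slice
disks in a rational homology ball is a rational $(h)$-solution for all $h$, with
$g=0$.

The intersection matrix of the $\ell_i$ and $d_i$ has the form
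$\left(\begin{smallmatrix}0&I\\I&*\end{smallmatrix}\right)$. This gives property
$(*)$ of Section~\ref{sec:depth}, and shows that $\sigma(W)=0$. Also, whenever
$H_1(M;\Q)\to H_1(W;\Q)$ is an isomorphism we have $b_3(W)=\dim H_1(W,M;\Q)=0$, so
\begin{equation}\label{eq:euler}
\chi(W)=1-b_1(M)+b_2(W).
\end{equation}

When its right-hand side is zero, Proposition~\ref{prop:estimate} is the vanishing
theorem of \cite[Theorem 4.2]{COT} and \cite[Theorem 4.9]{CH}; see also
\cite{Cha2}. The proof is the dimension count behind those results, with the error
term kept. Bounds of this shape go back to the Murasugi--Tristram inequality;
compare also \cite{CHL3}.

\begin{proof}[Proof of Proposition~\ref{prop:estimate}]
Write $\K=\K\G$, $\beta=\dim H_1(M;\K)$, and
$r=\dim H_2(W;\K)=\dim H_2(W,M;\K)$. Since $\phi$ is nontrivial, $H_0(W;\K)=0$,
and since $W$ has boundary, $H_4(W;\K)=0$. Computing $\chi(W)$ over $\K$ and using
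\eqref{eq:euler} gives
\[
\dim H_1(W;\K)\le r-\chi(W)=r-2g+b_1(M)-1.
\]
Let $H$ be the image of $H_2(W;\K)$ in $H_2(W,M;\K)$. By duality, $H$ is the
quotient of $H_2(W;\K)$ by the radical of the intersection form, so it carries a
nonsingular form with signature $\sigma^{(2)}(W)$. The exact sequence of the pair
gives
\begin{align*}
\dim H&=r-\dim\ker\bigl(H_1(M;\K)\to H_1(W;\K)\bigr)\\
&\le r-\beta+\dim H_1(W;\K)\ \le\ 2(r-g)+b_1(M)-1-\beta.
\end{align*}

Since $\G^{(n+1)}=1$, the lifts of the $\ell_i$ define classes in $H_2(W;\Q\G)$.
They span a subspace of $H$ on which the form vanishes; let $l$ be its dimension.
Because they have duals, the $\ell_i$ span a subspace of codimension $g$ in
$H_2(W,M;\Q)$. So $r-l\le g$ by Lemma~\ref{lem:rank}. The nonsingular form on $H$
has a hyperbolic summand of dimension $2l$. By (R1), (R2) and $\sigma(W)=0$,
\[
|\rho(M,\phi)|=|\sigma^{(2)}(W)|\le\dim H-2l\le b_1(M)-1-\beta.\qedhere
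\]
\end{proof}

Finally we prove part (1) of Theorem~\ref{thm:main}, by the construction of
\cite[Proposition 3.1]{COT2}.

\begin{lem}\label{lem:solvable}
If $K$ has Arf invariant zero, the link $L=L(K)$ of Theorem~\ref{thm:main} is
$(n)$-solvable.
\end{lem}

\begin{proof}
By \cite[Section 8]{COT}, $M_K$ has a $(0)$-solution $Z_K$. Let $Y\subset B^4$ be
the exterior of slice disks for $L(U)$, so that $\partial Y=M_L^\circ$. Form $Z$
by gluing $N$ copies of $Z_K$ to $Y$, identifying the surgery solid torus in the
$s$th copy of $M_K$ with $D_s\subset M_L^\circ$. Then $\partial Z=M_L$.

Each $H_1(D_s;\Z)\to H_1(Z_K;\Z)$ is an isomorphism, and $H_2(Y;\Z)=0$. By
Mayer--Vietoris, $H_2(Z;\Z)$ is the direct sum of the copies of $H_2(Z_K;\Z)$, and
$H_1(Z;\Z)\cong H_1(Y;\Z)$ is freely generated by the meridians of the link. So
$H_1(M_L;\Z)\to H_1(Z;\Z)$ is an isomorphism. Both spin structures on $D_s$ extend
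over $Z_K$, since $H^1(Z_K;\Z/2)\cong H^1(D_s;\Z/2)$. Hence $Z$ is spin.

Let $\pi=\pi_1(Z)$. By the first assertion of Proposition~\ref{prop:survive},
whose proof involves no $4$-manifold, the map $\pi_1(Z_K)\to\pi/\pi^{(n)}$ from
the $s$th copy kills $\mu_s$. As $\mu_s$ generates $H_1(Z_K;\Z)$, the image is
perfect. It is also solvable, so it is trivial. Thus each copy of $Z_K$ lifts to
the cover of $Z$ with group $\pi/\pi^{(n)}$. Equivariant intersections and
self-intersections within one lift are the ordinary ones, and different copies are
disjoint. The Lagrangians and duals of the copies of $Z_K$ therefore make $Z$ an
$(n)$-solution.
\end{proof}

\begin{thebibliography}{FLNP}

\bibitem[Cha1]{Cha1} J.~C. Cha, \emph{Amenable $L^2$-theoretic methods and knot
concordance}, Int. Math. Res. Not. (2014), no.~17, 4768--4803.

\bibitem[Cha2]{Cha2} J.~C. Cha, \emph{Symmetric Whitney tower cobordism for
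bordered 3-manifolds and links}, Trans. Amer. Math. Soc. 366 (2014), 3241--3273.

\bibitem[CK]{CK} J.~C. Cha and T.~Kim, \emph{Covering link calculus and iterated
Bing doubles}, Geom. Topol. 12 (2008), 2173--2201.

\bibitem[CLR]{CLR} J.~C. Cha, C.~Livingston and D.~Ruberman, \emph{Algebraic and
Heegaard--Floer invariants of knots with slice Bing doubles}, Math. Proc.
Cambridge Philos. Soc. 144 (2008), 403--410.

\bibitem[ChG]{ChG} J.~Cheeger and M.~Gromov, \emph{Bounds on the von Neumann
dimension of $L^2$-cohomology and the Gauss--Bonnet theorem for open manifolds},
J. Differential Geom. 21 (1985), 1--34.

\bibitem[Ci]{Ci} D.~Cimasoni, \emph{Slicing Bing doubles}, Algebr. Geom. Topol. 6
(2006), 2395--2415.

\bibitem[CH]{CH} T.~D. Cochran and S.~Harvey, \emph{Homology and derived series of
groups II: Dwyer's theorem}, Geom. Topol. 12 (2008), 199--232.

\bibitem[CHL]{CHL} T.~D. Cochran, S.~Harvey and C.~Leidy, \emph{Link concordance
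and generalized doubling operators}, Algebr. Geom. Topol. 8 (2008), 1593--1646.
Statement numbers refer to arXiv:0801.3677.

\bibitem[CHL2]{CHL2} T.~D. Cochran, S.~Harvey and C.~Leidy, \emph{Knot concordance
and higher-order Blanchfield duality}, Geom. Topol. 13 (2009), 1419--1482.

\bibitem[CHL3]{CHL3} T.~D. Cochran, S.~Harvey and C.~Leidy, \emph{Derivatives of
knots and second-order signatures}, Algebr. Geom. Topol. 10 (2010), 739--787.

\bibitem[COT]{COT} T.~D. Cochran, K.~E. Orr and P.~Teichner, \emph{Knot
concordance, Whitney towers and $L^2$-signatures}, Ann. of Math. 157 (2003),
433--519.

\bibitem[COT2]{COT2} T.~D. Cochran, K.~E. Orr and P.~Teichner, \emph{Structure in
the classical knot concordance group}, Comment. Math. Helv. 79 (2004), 105--123.

\bibitem[CT]{CT} T.~D. Cochran and P.~Teichner, \emph{Knot concordance and von
Neumann $\rho$-invariants}, Duke Math. J. 137 (2007), 337--379.

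\bibitem[FLNP]{FLNP} S.~Friedl, C.~Leidy, M.~Nagel and M.~Powell, \emph{Twisted
Blanchfield pairings and decompositions of 3-manifolds}, arXiv:1602.00140.

\bibitem[Ha]{Ha} S.~Harvey, \emph{Homology cobordism invariants and the
Cochran--Orr--Teichner filtration of the link concordance group}, Geom. Topol. 12
(2008), 387--430.

\bibitem[Le]{Le} C.~Leidy, \emph{Higher-order linking forms for knots}, Comment.
Math. Helv. 81 (2006), 755--781.

\bibitem[LM]{LM} C.~Livingston and P.~Melvin, \emph{Abelian invariants of
satellite knots}, in Geometry and Topology, Lecture Notes in Math. 1167, Springer,
1985, 217--227.

\bibitem[St]{St} R.~Strebel, \emph{Homological methods applied to the derived
series of groups}, Comment. Math. Helv. 49 (1974), 302--332.

\end{thebibliography}
\end{document}
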